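\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ttt}{\mathrm{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Coeff}{Coeff}

\begin{document}

\title[Hall's theorem, Patarin's conjecture and permanents]{On Hall's
theorem and Patarin's conjecture via approximation of permanents
with zero line sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hall (Proc.\ Amer.\ Math.\ Soc.\ \textbf{3} (1952) 584--587) showed that
any $N$ elements with sum zero in an abelian group of order $N$ are the
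termwise differences of two orderings of the group. Patarin conjectured
that there are always at least $N!^2/N^N$ such pairs of orderings. We prove
this conjecture and go on to determine the smallest possible number of
pairs asymptotically: it is $(\ee^{-1/2}+o(1))N!^2/N^{N-1}$, uniformly in
the group. The sharp result rests on a new asymptotic formula for the
number of pairs, which we obtain by adapting Roos's method of expanding
permanents around their mean.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an abelian group of order $N$. For $0\le q\le N$ and
$g=(g_1,\dots,g_q)\in G^q$, let $A(g)$ be the number of $x\in G^q$ such that
$x_1,\dots,x_q$ are distinct and $x_1+g_1,\dots,x_q+g_q$ are distinct.
If $q=N$, then $A(g)$ counts the representations $g=\pi'-\pi$ with
bijections $\pi,\pi':\{1,\dots,N\}\to G$. A representation can exist only
if $g_1+\dots+g_N=0$, in which case we call $g$ \emph{admissible}.
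Hall's theorem \cite{Hall} says that $A(g)\ge1$ for every admissible $g$.
The mean of $A(g)$ over all admissible $g$ is $N!^2/N^{N-1}$.

How far below its mean can $A(g)$ fall? This question arose in
cryptography, where the sum of two random permutations serves as a
substitute for a random function. Patarin \cite{Pat} conjectured that
\begin{equation}\label{eq:pat}
A(g)\ge \frac{N!^2}{N^N}\quad\text{for all admissible } g.
\end{equation}
He stated this for $G=(\mathbb{Z}/2\mathbb{Z})^n$ and suggested that it
extends to other groups. His ``mirror theory'' gives good lower bounds for
every $g\in G^q$, but only when $q$ is at most a small constant multiple of
$N$; see Dutta \emph{et al.} \cite{DNS} and Cogliati \emph{et al.}
\cite{CDNPS}. The mean square estimates of Eberhard \cite{Eb} and Dinur
\cite{Din} apply to most sequences and do not control the minimum. For
$q=N$, the following is known.\medskip

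\noindent\textbf{Theorem A.} (Eberhard, Manners and Mrazovi\'c \cite{EMM}
for odd $N$, Eberhard \cite{Eb} in general)
\textit{If $g$ is admissible and lists each element of $G$ once, then
$A(g)=(\ee^{-1/2}+o(1))N!^2/N^{N-1}$ as $N\to\infty$.}\medskip

Eberhard \cite{Eb} also counted the representations of an arbitrary
sequence by three bijections. To our knowledge, the case of two bijections
and arbitrary $g$, including \eqref{eq:pat}, has remained open.

For $g\in G^N$, let $\nu_h$ be the number of $i$ with $g_i=h$, let $\hG$ be
the group of characters of $G$, and set
\[
\hp(\chi)=\frac1N\sum_{i=1}^N\chi(g_i)\quad(\chi\in\hG),\qquad
L(g)=\frac1N\sum_{h\in G}\nu_h^2=\sum_{\chi\in\hG}|\hp(\chi)|^2\ge1.
\]
The first part of our main result proves \eqref{eq:pat}. The second
improves it by a factor of order $N$ and is best possible.

\begin{theorem}\label{th:main}
For every $N$ and every admissible $g\in G^N$, we have
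\begin{equation}\label{eq:all}
A(g)\ge \ee^{(L(g)-1)/2}\,\frac{N!^2}{N^N}.
\end{equation}
Moreover, as $N\to\infty$, uniformly over all abelian groups of order $N$,
\begin{equation}\label{eq:min}
\min_{g\text{ admissible}}A(g)=(\ee^{-1/2}+o(1))\frac{N!^2}{N^{N-1}}.
\end{equation}
Admissible sequences attain this asymptotic value if and only if
$L(g)\to1$.
\end{theorem}

By averaging, it follows that the difference of two independent uniform
permutations takes any prescribed values at any $q\le N-1$ points with
probability at least $(\ee^{-1/2}-o(1))N^{-q}$. Note that \eqref{eq:min} is
asymptotic; we do not identify the exact minimizers.

Inequality \eqref{eq:all} is elementary and comes from a counting version
of Hall's exchange argument. The proof of \eqref{eq:min} also needs the
asymptotic formula in Theorem~\ref{th:formula} below. Its simplest case
states that
\begin{equation}\label{eq:simple}
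A(g)=(\ee^{-1/2}+o(1))\frac{N!^2}{N^{N-1}}
\prod_{\chi\ne1}(1-|\hp(\chi)|^2)^{-1/2}
\end{equation}
if $g$ is admissible, $L(g)\le N^{1/1000}$ and
$|\hp(\chi)|\le1-N^{-1/1000}$ for all $\chi\ne1$.

The idea behind this formula is taken from Roos
\cite[Lemma 2.2 and Theorem 2.8]{Roos}. He expands a permanent around its
column means and bounds each order by Cauchy's integral formula and the
inequality between arithmetic and geometric means. Because the centered
columns sum to zero, the linear term drops out and only Euclidean norms
remain. In Section~2, we carry this over to matrices that are centered in
both rows and columns. Where Roos passes to a single vector by a theorem on
symmetric multilinear forms, we do so by averaging.

Several other ideas are borrowed. Han and Niles-Weed \cite{HNW} combined
estimates of Roos's type with Gaussian representations of permanents. The
determinant in Lemma~\ref{la:head} is due to McCullagh \cite{McC}, who
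treated entries of order $1/N$; see also Divoux and Wang \cite{DW} and Yi
\cite{Yi}. The Gamma variables in Section~3 are used as in \cite{Yi}. The
division of the characters into major and minor arcs, and the plan of
Lemma~\ref{la:minor}, follow \cite{EMM,Eb}.

\section{Approximation of sums of subpermanents}

For a matrix $X$, we write $\|X\|$ for the operator norm, $\|X\|_F$ for the
Frobenius norm, $X^\ttt$ for the transpose and $X[S,T]$ for the submatrix
with rows in $S$ and columns in $T$. Set
\[
\sigma_k(X)=\sum_{|S|=|T|=k}\Per X[S,T],\qquad \sigma_0(X)=1.
\]
The coefficient of a monomial $z^a$ in $F$ is denoted by $\Coeff(z^a;F)$,
and $(n)_k=n!/(n-k)!$.

The first lemma contains the two basic estimates. Part (a) is the step used
in \cite{Roos}. Part (b) is due to Gurvits \cite{Gur} if all $a_j=1$ and to
Aaronson and Hance \cite{AH} in general.

\begin{lemma}\label{la:amgm}
\textup{(a)} If $w\in\CC^N$ has sum zero, then
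$\prod_j|1+w_j|\le\exp(\|w\|^2/2)$.

\textup{(b)} Let $Z$ have $n$ rows, and let $Z'$ be a square matrix
obtained by taking $a_j\ge1$ copies of the $j$-th column of $Z$. Then
$|\Per Z'|\le\|Z\|^n\prod_ja_j!\,a_j^{-a_j/2}$.
\end{lemma}

\begin{proof}
For (a), use $|1+w_j|^2\le\exp(2\,\mathrm{Re}\,w_j+|w_j|^2)$. For (b), we
have $\Per Z'=\Coeff(z^a;\prod_x(Zz)_x)\prod_ja_j!$. On the torus
$|z_j|^2=a_j$, we have $\prod_x|(Zz)_x|\le(\|Zz\|^2/n)^{n/2}\le\|Z\|^n$.
Now apply Cauchy's formula.
\end{proof}

Throughout, $\omega\in\CC^N$ has independent entries
$2\ee^{\mathrm{i}\varphi}$, where $\varphi\in[-\pi,\pi]$ has density
$(1+\cos\varphi)/(2\pi)$. Then
\begin{equation}\label{eq:omega}
\EE\,\omega_j=1,\qquad \EE\,\omega_j^k=0\quad(k\ge2),
\end{equation}
so the expectation of a polynomial in $\omega$ is the sum of its squarefree
coefficients. By $z$ we now denote an independent standard complex Gaussian
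vector, with $\EE|z_i|^2=1$, and by $\one$ the all-ones vector.

\begin{lemma}\label{la:hw}
If $\|Y\|\le1/4$, then
$\EE\exp(\|Y(\omega-\one)\|^2)\le\exp(16\|Y\|_F^2)$.
\end{lemma}

\begin{proof}
We have $\exp(\|v\|^2)=\EE\exp(2\,\mathrm{Re}\langle z,v\rangle)$. By
Hoeffding's lemma, applied to the entries of $\omega$, the left-hand side is
therefore at most
$\EE\exp(8\|Y^*z\|^2)=\det(I-8YY^*)^{-1}\le\exp(16\|Y\|_F^2)$.
\end{proof}

Let $\ell\ge1$. We call $X\in\CC^{N\times N}$ \emph{$\ell$-centered} if each
row and each column has sum zero and squared norm at most $\ell/N$. In that
case $\|X\|_F^2\le\ell$. Write $X=\sum_is_iu_iv_i^\ttt$ with $s_i>0$ and
orthonormal families $(u_i)$ and $(v_i)$. Every $u_i$ and every $v_i$ has sum
zero. For a set $J$ of indices, put
\[
X_J=\sum_{i\in J}s_iu_iv_i^\ttt,\qquad
\xi=\sum_{i\in J}\sqrt{s_i}\,z_iu_i,\qquad
\eta=\sum_{i\in J}\sqrt{s_i}\,\bar z_iv_i.
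\]
Wick's formula gives
\begin{equation}\label{eq:wick}
\Per X_J[S,T]=\EE\prod_{x\in S}\xi_x\prod_{y\in T}\eta_y\qquad(|S|=|T|).
\end{equation}

The next lemma controls the high orders of our expansion. It is important
that no constant factor is lost in the base $\|X\|$.

\begin{lemma}\label{la:tail}
Let $X$ be $\ell$-centered, $0<\theta\le1/16$ and
$1\le k\le\theta^2N/(4\ell)$. Then
\[
|\sigma_k(X)|\le\ee\,(k+1)^{1+\ell/\theta^2}
\exp(256\ell+16\theta^2k)\max\{\|X\|,1/2\}^k.
\]
\end{lemma}

\begin{proof}
Let $J=\{i:s_i>\theta\}$, $d=|J|\le\ell/\theta^2$ and $W=X-X_J$. Then $W$ has
zero line sums, $\|W\|\le\theta$, and the range of $W$ is orthogonal to
$\xi$. Set
\[
\Phi(\alpha,\beta,\tau)=\sum_{|S|=|T|}\tau^{|S|}\Per W[S,T]
\prod_{x\notin S}(1+\alpha\xi_x)\prod_{y\notin T}(1+\beta\eta_y).
\]
Expanding the subpermanents of $X_J+W$ and using \eqref{eq:wick}, we get
\begin{equation}\label{eq:split}
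\sigma_k(X)=\sum_{l=0}^k\EE\,\Coeff(\alpha^l\beta^l\tau^{k-l};\Phi).
\end{equation}
If $d=0$, only $l=0$ contributes. Fix $z$ and $l$, and let $|\tau|=2$ and
$\|\alpha\xi\|=\|\beta\eta\|=\sqrt l$, with $\alpha=\beta=0$ if $l=0$. Since
$\eta=X^\ttt v$ for a vector $v$ with $\|v\|\le\|\eta\|/\theta$, we have
$|\beta\eta_y|\le(\ell k/N)^{1/2}/\theta\le1/2$. So the diagonal matrix $D$
with entries $(1+\beta\eta_y)^{-1}$ satisfies $\|D\|\le2$ and
$\|(D-I)\one\|\le2\sqrt l$. By \eqref{eq:omega},
\[
\Phi=\prod_y(1+\beta\eta_y)\;
\EE_\omega\prod_x\bigl(1+\alpha\xi_x+\tau(WD\omega)_x\bigr).
\]
Lemma~\ref{la:amgm}(a) applies to both products and gives
$|\Phi|\le\ee^l\,\EE_\omega\exp(2\|WD\omega\|^2)$. As $W\one=0$,
\[
2\|WD\omega\|^2\le\|2WD(\omega-\one)\|^2+4\|W(D-I)\one\|^2
\le\|2WD(\omega-\one)\|^2+16\theta^2l.
\]
Lemma~\ref{la:hw} now yields $|\Phi|\le\exp(l+256\ell+16\theta^2k)$. By
Cauchy's formula and $\|\xi\|\|\eta\|\le\|X\|\sum_{i\in J}|z_i|^2$, the
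$l$-th term of \eqref{eq:split} has modulus at most
\[
2^{-(k-l)}\|X\|^l\exp(256\ell+16\theta^2k)\Bigl(\frac{\ee}{l}\Bigr)^l
\EE\Bigl(\sum_{i\in J}|z_i|^2\Bigr)^l,
\]
where the last two factors are read as $1$ if $l=0$. For $l\ge1$, the
expectation equals $l!\binom{l+d-1}{l}\le l!(l+1)^{d-1}$, and
$l!(\ee/l)^l\le\ee(l+1)$. Summing over $l$ finishes the proof.
\end{proof}

For the low orders, we need an error bound relative to the main term, which
may be large. If $\|X\|<1$, we interpret $\det(I-XX^\ttt)^{-1/2}$ as
$\exp\bigl(\sum_{j\ge1}\tr(XX^\ttt)^j/(2j)\bigr)$.

\begin{lemma}\label{la:head}
Let $X$ be $\ell$-centered with $\|X\|\le1-\delta$, where $0<\delta\le1$. Let
$K\ge1$ be an integer with $\gamma:=\ell^{3/4}K^{3/2}N^{-1/4}\le1/2$. Then
\[
\Bigl|\sum_{k=0}^K\sigma_k(X)-\det(I-XX^\ttt)^{-1/2}\Bigr|
\le6\gamma\det(I-XX^*)^{-1/2}+\exp\Bigl(\frac{3\ell}{\delta}-\frac{\delta K}3\Bigr).
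\]
\end{lemma}

\begin{proof}
Let $J$ contain all indices. By \eqref{eq:wick},
$\sigma_k(X)=\EE\,e_k(\xi)e_k(\eta)$, where $e_k$ is the elementary
symmetric polynomial. Let $p_i=\sum_x\xi_x^i$, and define $a_k=a_k(\xi)$ and
$b_j$ by the formal series
\[
\sum_ka_kt^k=\exp\Bigl(-\frac{p_2t^2}2\Bigr),\qquad
\sum_jb_jt^j=\exp\Bigl(\sum_{i\ge3}(-1)^{i-1}\frac{p_it^i}i\Bigr).
\]
Since $p_1=0$, we have $e_k(\xi)=a_k+\sum_{j\ge3}a_{k-j}b_j$.

For symmetric matrices $M$ and $M'$, Wick's formula gives the formal identity
\[
\EE\exp(z^\ttt Mz/2)\exp(\bar z^\ttt M'\bar z/2)
=\exp\Bigl(\sum_{j\ge1}\frac{\tr(MM')^j}{2j}\Bigr).
\]
Let $P=\EE\,\xi\xi^*=(XX^*)^{1/2}$. For $s\ge0$ with $s\|X\|<1$, it follows that
\begin{align}
\sum_ks^k\,\EE\,a_k(\xi)a_k(\eta)&=\det(I-s^2XX^\ttt)^{-1/2},\label{eq:g1}\\
\sum_ks^k\,\EE|a_k(\xi)|^2&=\det(I-s^2PP^\ttt)^{-1/2}
\le\det(I-s^2XX^*)^{-1/2}.\label{eq:g2}
\end{align}
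The inequality uses $0\le\tr(PP^\ttt)^j\le\tr P^{2j}$, and the same bound
holds for $\eta$.

For a homogeneous polynomial $F$ of degree $n$ in $z$, let
$\|F\|_2=(\EE|F|^2)^{1/2}$ and $[F]=\|F\|_2/\sqrt{n!}$. This is Bombieri's
norm, the Euclidean norm of the symmetric tensor of $F$, so
$[FF']\le[F][F']$. The rows of $P$ have the same norms as those of $X$.
Hence $|P_{xy}|\le(\ell/N)^{1/2}$ and
\[
[p_i]^2=\sum_{x,y}P_{xy}^i\le\ell\,(\ell/N)^{(i-2)/2}\qquad(i\ge2).
\]
Thus $\sum_{i\ge3}K^{i/2}[p_i]/i\le\gamma$ and
$\sum_{j\ge3}K^{j/2}[b_j]\le\ee^\gamma-1\le2\gamma$. For $k\le K$, we have
$\|a_{k-j}b_j\|_2\le K^{j/2}[b_j]\|a_{k-j}\|_2$. Young's convolution
inequality and \eqref{eq:g2} give
\[
\sum_{k\le K}\|e_k(\xi)-a_k(\xi)\|_2^2\le4\gamma^2\det(I-XX^*)^{-1/2},
\]
and likewise for $\eta$. By the Cauchy--Schwarz inequality, replacing $e_k$
by $a_k$ therefore changes $\sum_{k\le K}\sigma_k(X)$ by at most
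$(4\gamma+4\gamma^2)\det(I-XX^*)^{-1/2}$. Finally, \eqref{eq:g2} with
$s=1+\delta/2$ shows that
\[
\sum_{k>K}|\EE\,a_k(\xi)a_k(\eta)|\le s^{-K}\det(I-s^2XX^*)^{-1/2}
\le\exp\Bigl(\frac{3\ell}\delta-\frac{\delta K}3\Bigr).
\]
Now use \eqref{eq:g1} with $s=1$.
\end{proof}

\section{Approximation of the number of representations}

For $g\in G^q$ with $q\le N-1$, let $R(g)=A(g)N^q/(N)_q^2$. If $g\in G^N$ is
admissible, then $A(g)=A(g_1,\dots,g_{N-1})$, and we set
\[
R(g)=R(g_1,\dots,g_{N-1})=A(g)N^{N-1}/N!^2.
\]
Since $\sum_hA(g,h)=(N-q)^2A(g)$, we have
\begin{equation}\label{eq:mart}
R(g)=\frac1N\sum_{h\in G}R(g,h)\qquad(g\in G^q,\ q\le N-2).
\end{equation}
The following lemma is the counting form of the exchange argument in
\cite{Hall}.

\begin{lemma}\label{la:switch}
Let $0\le q\le N-2$ and $g\in G^{q+1}$, and let $\mu$ be the number of
$j\le q+1$ with $g_j=g_{q+1}$. Then
\[
(N-\mu)A(g_1,\dots,g_{q+1})\ge(N-q)(N-q-1)A(g_1,\dots,g_q).
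\]
\end{lemma}

\begin{proof}
Call the vectors counted by $A$ solutions. Given a solution $x$ and $b\in G$,
draw on the vertex set $G$ an arc with label $i$ from $x_i+g_i$ to $b-x_i$,
for each $i$. For fixed $b$, this identifies the solutions with the labeled
digraphs in which all in-degrees and out-degrees are at most one and the two
ends of arc $i$ have sum $b+g_i$. Such a digraph is a disjoint union of
directed cycles and directed paths, where a path may be a single vertex.
Reversing one of the paths gives another digraph of this kind.

Take a solution $x$ for $(g_1,\dots,g_q)$ and an ordered pair of distinct
elements $a,a'$ outside $\{x_1,\dots,x_q\}$. Let $b=a+a'+g_{q+1}$. The
vertices $b-a$ and $b-a'$ have in-degree zero, so they start two different
paths, and their sum is $b+g_{q+1}$. Reverse the path starting at $b-a$, and
add the arc $q+1$ from $b-a$ to $b-a'$. We obtain a pair $(x',b)$, where $x'$
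is a solution for $(g_1,\dots,g_{q+1})$ and arc $q+1$ lies on no cycle. The
triple $(x,a,a')$ is recovered by deleting this arc and reversing the path
that ends at its tail. So the map $(x,a,a')\mapsto(x',b)$ is injective.

For a given $x'$ and each $j\le q+1$ with $g_j=g_{q+1}$, the choice
$b=x'_j+x'_{q+1}+g_{q+1}$ puts arc $q+1$ on a cycle of length one or two.
These $\mu$ values of $b$ are distinct, and none of them occurs in the image
together with $x'$.
\end{proof}

For admissible $g$, let $\mu_k$ be the number of $j\le k$ with $g_j=g_k$.
Iterating Lemma~\ref{la:switch} gives
\begin{equation}\label{eq:iter}
R(g)\ge\frac{R(g_1,\dots,g_{N-s})}{s}\prod_{k=N-s+1}^{N-1}
\Bigl(1-\frac{\mu_k}N\Bigr)^{-1}\qquad(1\le s\le N).
\end{equation}

From now on, $N$ is large, $g\in G^N$ is admissible, and
\[
\kappa=N^{1/1000},\qquad r_0=2000,\qquad k_0=\lfloor N/\kappa^3\rfloor.
\]
The letter $c$ denotes positive absolute constants, and all implied
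constants are absolute. Let $\Lambda$ be a subgroup of $\hG$ of order
$r\le r_0$, let $H$ be the common kernel of its elements, and let
$m=|H|=N/r$. Let $\pi,\pi'$ be independent uniform bijections from
$\{1,\dots,N\}$ to $G$, and set
\[
w=\pi'-\pi-g,\qquad Q=r^{N-1}\PP(w\in H^N).
\]
In particular, $Q=1$ if $\Lambda$ is trivial.

A \emph{pattern} is a sequence $C=(C_1,\dots,C_N)$ of cosets of $H$. It is
\emph{balanced} if each coset occurs $m$ times among the $C_i$ and $m$ times
among the $C_i+g_i$.

\begin{lemma}\label{la:Q}
Suppose that the most frequent coset of $H$ contains $N-t$ of the terms of
$g$. Then a uniformly random pattern is balanced with probability at least
$c(N(t+1))^{-(r-1)/2}$, and $Q\ge c(N/(t+1))^{(r-1)/2}$.
\end{lemma}

\begin{proof}
The number $Q$ equals $r^{-1}(r^Nm!^r/N!)^2$ times the probability in
question. By Stirling's formula, it suffices to prove the first claim.

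Adding a constant to all $g_i$, we may assume that the most frequent coset is
$H$. For cosets $U$ and $V$, let $t_V$ be the number of $i$ with $g_i\in V$,
and let $n_{U,V}$ be the number of those with $C_i=U$. The pattern is
balanced if and only if, for all $U$,
\begin{equation}\label{eq:bal}
\sum_{V\ne H}(n_{U,V}-n_{U-V,V})=0,\qquad
n_{U,H}=m-\sum_{V\ne H}n_{U,V}.
\end{equation}
The vectors $(n_{U,V})_U$ are independent and multinomial. Hence each
nonnegative integer array with $\sum_Un_{U,V}=t_V$ and
$n_{U,V}=t_V/r+O(\sqrt{t_V+1})$ has probability at least
$c\prod_V(t_V+1)^{-(r-1)/2}$.

We first construct one solution $n^0$ of the first equation in
\eqref{eq:bal}. For each $V\ne H$, assign $\lfloor t_V/r\rfloor$ of the
indices with $g_i\in V$ to each coset. Fewer than $r^2$ indices with
$g_i\notin H$ remain. Their terms have sum zero in $G/H$, so we may assign
these indices along a closed walk with steps $g_i$.

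Next, consider the integer arrays $(f_{U,V})_{V\ne H}$ with
$\sum_Uf_{U,V}=0$ and $0\le f_{U,V}\le\sqrt{t_V}/(2r^2)$ for $U\ne H$. There
are at least $c\prod_{V\ne H}(t_V+1)^{(r-1)/2}$ of them. On these arrays, the
vector $(\sum_{V\ne H}(f_{U,V}-f_{U-V,V}))_U$ takes $O((t+1)^{(r-1)/2})$
values, since its entries are $O(\sqrt t)$ and sum to zero. Choose a largest
fibre and an element $f^0$ of it. For each $f$ in the fibre, $n^0+f-f^0$ is
nonnegative and solves the first equation in \eqref{eq:bal}. The second
equation then defines $n_{U,H}=t_H/r+O(\sqrt{t+1})$, which is nonnegative
because $t_H\ge N/r$. Adding up the probabilities of these arrays proves the
claim.
\end{proof}

For $\chi=(\chi_1,\dots,\chi_N)\in\hG^N$ and a uniform permutation $\rho$ of
$\{1,\dots,N\}$, let
\[
u(\chi)=\EE\prod_i\chi_i(\pi_i),\qquad v(\chi)=\EE\prod_i\chi_i(g_{\rho(i)}).
\]
Both are normalized permanents. Let $\mathfrak m$, the minor arcs, be the set
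of those $\chi$ for which every coset of $\Lambda$ contains fewer than
$N-k_0$ of the entries $\chi_i$. Our hypothesis will be
\begin{equation}\label{eq:hyp}
L(g)\le\kappa,\qquad |\hp(\psi)|\le1-1/\kappa\quad\text{for all }
\psi\in\hG\setminus\Lambda.
\end{equation}

\begin{lemma}\label{la:minor}
If \eqref{eq:hyp} holds, then
$\sum_{\chi\in\mathfrak m}|u(\chi)|^2|v(\chi)|=o(1)$.
\end{lemma}

\begin{proof}
Call an index $i$ \emph{light} if $\chi_i$ occurs at most $\sqrt N$ times in
$\chi$, and let $j(\chi)$ be the number of light indices. We prove three
estimates:
\begin{align}
\sum_{\chi:\,j(\chi)=j}|u(\chi)|^2&\le\binom Nj\ee^{2j}\exp(O(\sqrt N\log N)),
\label{eq:m1}\\
|v(\chi)|&\le N^{-j(\chi)/20}&&\text{if }j(\chi)\ge N^{0.99},\label{eq:m2}\\
|v(\chi)|&\le\exp(-cN/\kappa^4)&&\text{if }\chi\in\mathfrak m.\label{eq:m3}
\end{align}
They imply the lemma. For $j\ge N^{0.99}$, combine \eqref{eq:m1} and
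\eqref{eq:m2}, noting that $\binom Nj\le(\ee N^{0.01})^j$. The smaller $j$
contribute $\exp(O(N^{0.99}\log N))$ to \eqref{eq:m1} in total, whereas
$N/\kappa^4=N^{0.996}$.

For \eqref{eq:m1}, fix the set $E$ of light indices and let $n=N-j$. Fix also
the multiplicities $a_\psi$ of the at most $\sqrt N$ characters at the other
indices; there are $\exp(O(\sqrt N\log N))$ choices for these. For each of the
$n!/\prod a_\psi!$ arrangements of these characters, Parseval's identity in
the coordinates $i\in E$ gives
\[
\sum_{(\chi_i)_{i\in E}}|u(\chi)|^2=\frac{N^j}{(N)_j}\,
\EE\Bigl|\EE\Bigl(\prod_{i\notin E}\chi_i(\pi_i)\Bigm|(\pi_i)_{i\in E}\Bigr)\Bigr|^2
\le\ee^j\,\frac{N^n}{n!^2}\prod_\psi\frac{a_\psi!^2}{a_\psi^{a_\psi}}.
\]
Here we applied Lemma~\ref{la:amgm}(b) to a submatrix of the character table,
which has norm at most $\sqrt N$. Since $N^n/n!\le\ee^{n+j}$ and
$a!/a^a\le\ee^{1-a}\sqrt a$, the sum over all arrangements is at most
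$\ee^{2j}(\ee\sqrt N)^{\sqrt N}$.

For \eqref{eq:m2}, let $j=j(\chi)$. At most $\kappa N^{3/4}\le j/2$ terms of
$g$ have a value of multiplicity greater than $N^{1/4}$. Reveal $\rho(i)$
whenever $i$ is not light or $g_{\rho(i)}$ is such a term. The remaining
$n\ge j/2$ indices are matched uniformly with the remaining terms. The
conditional expectation therefore has modulus $|\Per Z|/n!$, where $Z$ is
obtained from the character table by using each character at most $N^{1/2}$
times and each group element at most $N^{1/4}$ times. Thus
$\|Z\|\le N^{7/8}$, and Lemma~\ref{la:amgm}(b) gives
$|\Per Z|/n!\le(\ee N^{7/8}/n)^n\le N^{-n/10}$.

For \eqref{eq:m3}, take a maximal family of disjoint pairs $\{i,i'\}$ with
$\psi=\chi_i\bar\chi_{i'}\notin\Lambda$. The unpaired entries lie in one coset
of $\Lambda$, so there are at least $\lceil k_0/2\rceil$ pairs. Keep exactly
this many. Averaging over the transpositions within the pairs gives
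\[
|v(\chi)|\le\EE\prod_{\{i,i'\}}\tfrac12
\bigl|\psi(g_{\rho(i)})+\psi(g_{\rho(i')})\bigr|.
\]
Expose the pairs one at a time. As $k_0=o(N/\kappa)$, the mean $\zeta$ of
$\psi$ over the unexposed terms always satisfies $|\zeta|\le1-1/(2\kappa)$.
The conditional mean square of the next factor is at most
$(1+|\zeta|^2)/2\le1-1/(4\kappa)$. Hence
$|v(\chi)|\le\exp(-k_0/(16\kappa))$.
\end{proof}

We can now prove the asymptotic formula. For trivial $\Lambda$, it is
\eqref{eq:simple}.

\begin{theorem}\label{th:formula}
Uniformly over all $G$, all admissible $g$ and all subgroups $\Lambda$ of
order at most $r_0$ satisfying \eqref{eq:hyp}, we have
\[
R(g)=(\ee^{-1/2}+o(1))\,Q\,\Pi,\qquad\text{where}\quad
\Pi=\prod_{\psi\in\hG\setminus\Lambda}(1-|\hp(\psi)|^2)^{-1/2}.
\]
\end{theorem}

\begin{proof}
\emph{The expansion.} Fourier inversion gives
\[
R(g)=N^{N-1}\PP(w=0)=\frac1N\sum_{\chi\in\hG^N}\EE\prod_i\chi_i(w_i).
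\]
The summand equals $|u(\chi)|^2\prod_i\bar\chi_i(g_i)$. Since $u$ and
$\mathfrak m$ are invariant under permutations of the indices,
Lemma~\ref{la:minor} shows that $\mathfrak m$ contributes $o(1)$.

The complement of $\mathfrak m$ consists of $m$ disjoint major arcs, one for
each coset of $\Lambda$. They contribute equally, because $\sum_iw_i=0$. For
$h\in G$, we have $\sum_{\psi\in\Lambda}\psi(h)=r1_{\{h\in H\}}$ and
$\sum_{\psi\notin\Lambda}\psi(h)=r1_{\{h\in H\}}(m1_{\{h=0\}}-1)$. Therefore
\begin{equation}\label{eq:major}
R(g)=Q\,\Sigma+o(1),\qquad
\Sigma=\sum_{|E|\le k_0}\EE\Bigl(\prod_{i\in E}(m1_{\{w_i=0\}}-1)\Bigm|w\in H^N\Bigr).
\end{equation}
By Lemma~\ref{la:Q}, $Q\ge c$, and clearly $\Pi\ge1$. It remains to show that
$\Sigma=(\ee^{-1/2}+o(1))\Pi$.

Given $w\in H^N$, the cosets $C_i=\pi_i+H$ form a uniformly random balanced
pattern. Given also $C$, the bijections $\pi$ and $\pi'$ are independent and
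uniform subject to $\pi_i\in C_i$ and $\pi'_i\in C_i+g_i$. Define matrices
indexed by $G\times G$ by
\[
B_i(x,y)=\frac{m1_{\{y-x=g_i\}}-1}{m^2}\,1_{\{x\in C_i,\ y\in C_i+g_i\}},
\qquad Y=\sum_i\omega_iB_i.
\]
Let $\Gamma_U,\Gamma'_U$, $U\in G/H$, be independent Gamma variables of shape
$m+1$, so that $\EE(m/\Gamma_U)^k=m^k/(m)_k$ for $k\le m$. Let $D$ and $D'$ be
diagonal, with entries $m/\Gamma_U$ and $m/\Gamma'_U$ on the coset $U$. Set
$X=DYD'$. We take $C$, $\omega$ and the Gamma variables to be independent.

Given $C$, a compatible injective assignment of $(\pi_i)_{i\in E}$ has
probability $\prod_U1/(m)_{k_U}$, where $k_U$ is the number of $i\in E$ with
$C_i=U$. The same holds for $\pi'$ with the cosets $C_i+g_i$. Together with
\eqref{eq:omega}, this yields
\begin{equation}\label{eq:exp}
\Sigma=\sum_{k=0}^{k_0}\EE\,\sigma_k(X).
\end{equation}

\emph{The matrix $Y$.} Each of the $r^2$ blocks of $Y$ has zero line sums.
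Subtracting block means does not increase the norm of a line, so each line
of $Y$ has squared norm at most $\sum_h(2\nu_h/m)^2$. Thus $Y$ is
$\ell$-centered with $\ell=4r^2\kappa$. If $C$ is balanced, the absolute line
sums of $Y$ are at most $4$, so $\|Y\|\le4$.

For the moment, let the $C_i$ be independent and uniform. Then $M=\EE Y$ is
real, and the characters $\psi$ are its eigenvectors, with eigenvalue
$\hp(\psi)$ for $\psi\notin\Lambda$ and $0$ for $\psi\in\Lambda$. Hence
\[
\|M\|\le1-1/\kappa,\qquad\|M\|_F^2\le\kappa,\qquad\det(I-MM^\ttt)^{-1/2}=\Pi.
\]
In the block $U\times U'$ of $Y-M$, the entries depend only on $y-x$. The
nonzero singular values of this block are therefore among the numbers
\[
\Bigl|\frac1m\sum_{i:\,g_i\in U'-U}
\Bigl(\omega_i1_{\{C_i=U\}}-\frac1r\Bigr)\psi(g_i)\Bigr|,
\qquad\psi\notin\Lambda.
\]
Hoeffding's inequality gives
\begin{equation}\label{eq:op}
\PP(\|Y-M\|>\lambda)\le N^{O(1)}\exp(-c\lambda^2N)\qquad(\lambda>0).
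\end{equation}
Since $\|\EE B_i\|_F^2=(N-r)/N^2$, $\|B_i\|_F^2\le1/m$ and
$\EE\,\omega_i^2=0$, we also have
\[
\EE\tr YY^\ttt=\|M\|_F^2-1+r/N,\qquad \EE\|Y\|_F^2\le\|M\|_F^2+4r.
\]
For every pattern, $\sum_j|\tr B_iB_j^\ttt|\le\nu_{g_i}/m+N/m^2$. So changing
$(C_i,\omega_i)$ alters $\tr YY^\ttt$ and $\|Y\|_F^2$ by $O(\nu_{g_i}/N)$.
Moreover, $\sum_i\nu_{g_i}^2=\sum_h\nu_h^3\le(\kappa N)^{3/2}$. By the bounded
differences inequality, both quantities are within $N^{-1/10}$ of their means,
except with probability $O(\exp(-cN^{3/10}\kappa^{-3/2}))$.

We now return to balanced patterns. By Lemma~\ref{la:Q}, this conditioning
multiplies probabilities by at most $N^{O(1)}$. So \eqref{eq:op} remains
valid. Moreover, with probability at least $1-\exp(-N^{1/4})$,
\begin{equation}\label{eq:good}
\begin{gathered}
\|Y-M\|,\ \|D-I\|,\ \|D'-I\|\le N^{-1/3},\\
\tr YY^\ttt=\|M\|_F^2-1+o(1),\qquad\|Y\|_F^2\le\|M\|_F^2+O(1).
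\end{gathered}
\end{equation}

\emph{High orders.} Let $\Delta=\|D\|\|D'\|$. Then $X/\Delta$ is
$\ell$-centered and has norm at most $\|Y\|$. Lemma~\ref{la:tail} with
$\theta^2=1/(100\kappa)$ gives
\begin{equation}\label{eq:sk}
|\sigma_k(X)|\le\Delta^k\max\{\|Y\|,1/2\}^k
\exp\Bigl(\frac{k}{6\kappa}+O(\kappa^2\log N)\Bigr)\qquad(1\le k\le k_0).
\end{equation}
For $k\le m/2$, we have $\EE\Delta^k\le(rm^k/(m)_k)^2\le r^2\exp(2k^2/m)$. By
\eqref{eq:op} with $\lambda=1/(2\kappa)$, and since $k_0=o(N/\kappa^2)$,
\[
\EE\max\{\|Y\|,1/2\}^k\le\ee^{-k/(2\kappa)}+4^kN^{O(1)}\ee^{-cN/\kappa^2}
\le2\ee^{-k/(2\kappa)}\qquad(k\le k_0).
\]
Hence $\EE|\sigma_k(X)|\le\exp(-k/(4\kappa)+O(\kappa^2\log N))$. So the terms
of \eqref{eq:exp} with $k>K:=\lceil\kappa^4\rceil$ have sum $o(1)$.

\emph{Low orders.} By \eqref{eq:sk} and the Cauchy--Schwarz inequality, the
event that \eqref{eq:good} fails contributes at most
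$\exp(O(\kappa^4)-N^{1/4}/2)=o(1)$ to the terms with $k\le K$.

Suppose that \eqref{eq:good} holds. Then $X$ is $2\ell$-centered,
$\|X-M\|=O(N^{-1/3})$, and $\|X\|\le1-\delta$ with $\delta=1/(2\kappa)$. For
$j\ge2$, write $\tr(XX^\ttt)^j-\tr(MM^\ttt)^j$ as a telescoping sum of $2j$
traces. In each trace, bound the factor $X-M$ or its transpose in operator
norm, two other factors in Frobenius norm, and the rest in operator norm.
This gives
\[
\sum_{j\ge2}\frac{|\tr(XX^\ttt)^j-\tr(MM^\ttt)^j|}{2j}
=O(\ell N^{-1/3}/\delta)=o(1),
\]
and the same holds with $X^*$ in place of $X^\ttt$. The terms with $j=1$ are
given by \eqref{eq:good}, since passing from $Y$ to $X$ changes them by
$O(\ell N^{-1/3})$. Consequently,
\[
\det(I-XX^\ttt)^{-1/2}=(\ee^{-1/2}+o(1))\Pi,\qquad
\det(I-XX^*)^{-1/2}=O(\Pi).
\]
In Lemma~\ref{la:head}, we have $\gamma=O(\kappa^7N^{-1/4})=o(1)$, and the
last error term is $\exp(O(\kappa^2)-\kappa^3/6)=o(1)$. Thus
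$\sum_{k\le K}\sigma_k(X)=(\ee^{-1/2}+o(1))\Pi$, uniformly on the event
\eqref{eq:good}. Taking expectations completes the proof.
\end{proof}

\begin{remark}
If $g$ lists each element of $G$ once, then $\hp(\psi)=0$ for all $\psi\ne1$.
So Theorem~\ref{th:formula} contains Theorem~A, which was not used in its
proof.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For any $N$, we have
$\sum_{k<N}\mu_k\ge\sum_h\nu_h(\nu_h+1)/2-N=N(L(g)-1)/2$. Hence
\eqref{eq:iter} with $s=N$ gives $R(g)\ge N^{-1}\exp((L(g)-1)/2)$, which is
\eqref{eq:all}.

Now let $N\to\infty$. If $L(g)\to1$, then
$\sum_{\psi\ne1}|\hp(\psi)|^2\to0$, and \eqref{eq:simple} gives
$R(g)\to\ee^{-1/2}$. Admissible sequences with $L(g)\le1+2/N$ exist: list the
elements of $G$ and, if necessary, change the last term. It therefore
suffices to show that every admissible $g$ satisfies
\begin{equation}\label{eq:goal}
R(g)\ge\min\bigl\{1,\ (\ee^{-1/2}-o(1))\,\ee^{(L(g)-1)/2}\bigr\}.
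\end{equation}
By \eqref{eq:all}, we may assume that $L(g)\le1+2\log N$.

Let $T=\{\psi\in\hG:|\hp(\psi)|>1-1/\kappa\}$, and let $\Lambda$ be the
subgroup generated by $T$, of any order. The identity
\[
1-|\hp(\psi)|=\min_{|\zeta|=1}\frac1{2N}\sum_i|\psi(g_i)-\zeta|^2
\]
shows that $(1-|\hp(\psi)|)^{1/2}$ is subadditive in $\psi$. Thus
$|\hp(\psi)|\ge1-r_0^2/\kappa$ on the set $T^{r_0}$ of products of $r_0$
elements of $T$. Since $1\in T$, the sets $T^j$ grow strictly until they reach
$\Lambda$. So $T^{r_0}=\Lambda$ if $|\Lambda|\le r_0$, and $|T^{r_0}|>r_0$
otherwise. We distinguish three cases.

If $|\Lambda|=1$, then \eqref{eq:goal} follows from
Theorem~\ref{th:formula}, because $Q=1$ and $\Pi\ge\exp((L(g)-1)/2)$.

If $2\le|\Lambda|=r\le r_0$, then the proportion of terms in the most frequent
coset of $H$ is at least
\[
\sum_{V\in G/H}\Bigl(\frac{t_V}N\Bigr)^2
=\frac1r\sum_{\psi\in\Lambda}|\hp(\psi)|^2\ge1-\frac{2r_0^2}\kappa.
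\]
Lemma~\ref{la:Q} gives $Q\ge c\sqrt\kappa$, so $R(g)\ge1$ by
Theorem~\ref{th:formula}.

Finally, let $|\Lambda|>r_0$ and $s=\lceil2N/\kappa\rceil$. Form $g'$ by
replacing the last $s$ terms of $g$ with uniformly random elements,
conditioned on $g'$ being admissible. By \eqref{eq:mart},
$R(g_1,\dots,g_{N-s})=\EE R(g')$. Any $s-1$ of the new terms are independent
and uniform. By the inequalities of Hoeffding and Markov, the following holds
with probability at least $1/2$: every nontrivial character has a sum of
modulus at most $s/2$ over the new terms, and $L(g')\le2L(g)+O(1)\le\kappa$.
On this event, $g'$ satisfies \eqref{eq:hyp} for the trivial subgroup.
Furthermore, the Fourier coefficients of $g'$ differ from those of $g$ by at
most $2s/N$, so at least $r_0$ nontrivial ones have modulus $1-O(1/\kappa)$.
Theorem~\ref{th:formula} then gives $R(g')\ge c\kappa^{r_0/2}=cN$. By
\eqref{eq:iter},
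\[
R(g)\ge\frac{\EE R(g')}{s}\ge c\kappa\ge1.
\]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
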